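\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\bn}{\boldsymbol{\nabla}}
\newcommand{\ep}{\varepsilon}

\title{\bf Causal electrodynamics from a hyperbolic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Russo and Townsend have described causal self-dual nonlinear electrodynamics by an auxiliary-field potential. We remove the assumption of self-duality. The potential becomes a function $W$ on the hyperbolic plane, and its Hessian determines both dispersion relations. Subject to a completeness condition, causal theories correspond one-to-one to potentials that are convex in every duality frame; this includes the conformal, non-analytic and parity-violating cases. When the auxiliary fields are given a kinetic term, causality of the original theory becomes stability of the constant backgrounds of a two-derivative theory. For Born-Infeld, and for every strictly causal theory with a smooth non-degenerate potential, we prove that each smooth solution is a limit of solutions of this two-derivative theory, whatever its amplitude.
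\end{abstract}

\tableofcontents

\section{Introduction}

A Lorentz invariant theory of nonlinear electrodynamics (NLED) is specified by a Lagrangian density $\LL(S,P)$, where
\be
S=\tfrac12\left(|{\bf E}|^2-|{\bf B}|^2\right),\qquad P={\bf E}\cdot{\bf B}\, .
\ee
The best known interacting example is Born-Infeld (BI), for which $\LL=T-\sqrt{T^2-2TS-P^2}$. Unless $S=P=0$, a constant background can be boosted to a ``static'' one, with ${\bf E}$ and ${\bf B}$ along a common axis. The two polarisations of a small-amplitude wave then have dispersion relations
\be\label{disp}
\omega^2=A_\pm k_\perp^2+k_\parallel^2\, .
\ee
As in \cite{RT}, a theory is called causal if $0\le A_\pm\le1$ for all static backgrounds. We call it ``strictly causal'' if $0<A_\pm<1$. Causality was expressed as a set of inequalities on $\LL$ by Schellstede et al.\ \cite{SPL}, and many familiar models violate one of them for strong fields \cite{BornAgain}.

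For self-dual theories, i.e.\ those with a $U(1)$ electromagnetic duality invariance, Russo and Townsend \cite{RT} found the auxiliary-field formulation
\be\label{RTL}
\LL=S\cosh\phi+\sqrt{S^2+P^2}\,\sinh\phi-W(\phi)\, .
\ee
They showed that causality amounts to $W_{\phi\phi}>W_\phi$ above a vacuum value $\phi_0\ge0$, and that it makes the solution for $\phi$ unique. For even $W$ they obtained a version linear in $(S,P)$, which extends the Ro\v cek-Tseytlin form of BI \cite{RoTs}. The conformal theories, Maxwell and ModMax \cite{ModMax}, arise only as limits. Kuzenko and Ruhl have since given a similar description of causal self-dual theories based on BI \cite{KR1,KR2}. Without self-duality, a causal family depending on a function of one variable was constructed in \cite{GFV}.

Our purpose here is to extend the results of \cite{RT} to general causal NLED, and then to show that the auxiliary fields have a dynamical meaning. These fields are the coordinates $z=(\lambda,\mu)$ of the hyperbolic plane $\Hy$, with metric
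\be
g=\frac{d\lambda^2+d\mu^2}{\lambda^2}\qquad(\lambda>0)\, .
\ee
The Lagrangian and Hamiltonian densities are
\be\label{Lag}
\boxed{\LL(S,P)=\sup_{z\in\Hy}\left\{\lambda S+\mu P-W(z)\right\}}
\ee
\be\label{Ham}
\boxed{\HH({\bf D},{\bf B})=\min_{z\in\Hy}\left\{Q+W(z)\right\},\qquad
Q=\frac{|{\bf D}-\mu{\bf B}|^2}{2\lambda}+\frac{\lambda}{2}|{\bf B}|^2}
\ee
The form of \eqref{Lag} is not new. It is a Legendre transform, and in disc coordinates it is the ``$\mu$-representation'' of Ivanov and Zupnik \cite{IZ}, whose relation to \eqref{RTL} was found in \cite{Baglioni}. What we determine is which potentials are causal. The answer has a local and a global part.

\begin{itemize}
\item[\bf I.] {\sl Let $h_\pm$ be the eigenvalues, relative to $g$, of the covariant Hessian $\nabla^2W$. Wherever the Legendre transform is non-singular,}
\be\label{magic}
\boxed{A_\pm=\frac{h_\pm-|\nabla W|}{h_\pm+|\nabla W|}}
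\ee
{\sl Strict causality is equivalent to the single inequality}
\be\label{main}
\boxed{\nabla^2W>|\nabla W|\,g}
\ee

\item[\bf II.] {\sl A complete NLED is causal iff it has the form \eqref{Lag} for a lower semicontinuous $W:\Hy\to[0,\infty]$ that is convex in every duality frame. This $W$ is unique, and the Hamiltonian density is \eqref{Ham} for all $({\bf D},{\bf B})$. The auxiliary fields are uniquely determined in \eqref{Lag} unless $S=P=0$, and in \eqref{Ham} unless ${\bf D}={\bf B}=0$. Complete strictly causal theories correspond one-to-one to regular solutions of \eqref{main}.}
\end{itemize}

A ``duality frame'' is any of the systems of coordinates $(\lambda,\mu)$ related by $SL(2,\mathbb R)$. The terms ``complete'' and ``regular'' are defined in sections \ref{sec:prelim} and \ref{sec:gen}; their purpose is to exclude theories that have been cut off at a finite energy density.

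Two examples illustrate these statements. For BI, $W=T(\cosh\phi-1)$, where $\phi$ is the hyperbolic distance from $z=(1,0)$. Then $h_\pm=T\cosh\phi$ and $|\nabla W|=T\sinh\phi$, so $A_\pm=e^{-2\phi}$. For Born's model $\LL=T-\sqrt{T^2-2TS}$, the potential is finite only on the line $\mu=0$. In a generic duality frame this line is a semicircle, which is not a convex set, and we recover the known fact \cite{SPL} that the model is acausal.

Now let $z$ propagate:
\be\label{Leps}
\boxed{\LL_\ep=\lambda S+\mu P-W(z)-\frac{\ep^2}{2\lambda^2}\left[(\partial\lambda)^2+(\partial\mu)^2\right]}
\ee
This is a Maxwell field coupled to a dilaton and an axion, with masses of order $1/\ep$. Its characteristic cone is the light cone for every $W$, so the distinction between causal and acausal NLED must reappear in another form. It reappears as stability.

\begin{itemize}
\item[\bf III.] {\sl Let $W$ be a non-singular Legendre transform of $\LL$, and let $\ep>0$. A static background of \eqref{Leps} has no exponentially growing mode iff $0\le A_\pm\le1$. An acausal background cannot be made stable by using more scalars or a different positive kinetic term.}

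\item[\bf IV.] {\sl Let $\bar X=(\bar{\bf D},\bar{\bf B},\bar z)$ be a smooth solution of a NLED for $0\le t\le t_*$ on a flat 3-torus,\footnote{The proof is unchanged on $\mathbb R^3$ if $\bar X$ differs from a constant solution, also satisfying the hypothesis on $W$, by functions that are square integrable along with all their derivatives.} with $\bar z$ in an open set where $W$ is smooth and obeys \eqref{main}. For any integer $s\ge3$ and all small $\ep$, the theory \eqref{Leps} has a smooth solution $X_\ep$ on the same time interval, with the same initial ${\bf D}$ and ${\bf B}$, such that}
\be\label{conv}
\sup_{0\le t\le t_*}\|X_\ep-\bar X\|_{H^s}=O(\ep^2)\, .
\ee
\end{itemize}

No weak-field assumption is made in IV; it applies to every smooth BI solution, for example. Heavy-field completions have been studied for nonlinear scalar theories \cite{BR,MN}, and a rigorous justification for a scalar model was given by Reall and Warnick \cite{RW} (see also \cite{Kadar}). For ModMax, kinetic terms for auxiliary scalars were considered in \cite{Lechner,StringMM}. We know of no earlier version of III or IV for general NLED, even in the self-dual case.

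After some geometry in section \ref{sec:prelim}, we prove I in section \ref{sec:caus} and II in section \ref{sec:gen}. In section \ref{sec:dual} we recover \eqref{RTL} and construct theories with other duality groups. Sections \ref{sec:stab} and \ref{sec:limit} contain the proofs of III and IV.

\section{Preliminaries: duality frames}\label{sec:prelim}

We use the mostly-plus signature and write
\be
\alpha=(S,P)\, ,\qquad R=\sqrt{S^2+P^2}\, ,\qquad w=R\,\LL_S\, .
\ee
Primes denote ordinary gradients and Hessian matrices, $\nabla$ is the covariant derivative on $\Hy$, and $\bn$ is the spatial gradient. The Legendre relations are
\be
z=\LL'(\alpha)\, ,\qquad \alpha=W'(z)\quad\Rightarrow\quad w=\lambda R=|\nabla W|\, .
\ee
Thus $\alpha$ is a covector on $\Hy$, and $w$ is its norm. Physically, $w$ is the contribution of the traceless part of the stress tensor to the energy density of a static background.

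By a NLED we mean a continuous function $\LL$ on an open convex set $\DD\ni0$ of the $\alpha$-plane, with $\LL(0)=0$, that is smooth and has $\LL_S>0$ for $\alpha\ne0$. We require that $\LL'$ remain in a compact subset of $\Hy$ as $\alpha\to0$, which allows ModMax as a weak-field limit. Parity is not assumed. The theory is {\sl complete} if the sets $\{w\le c\}$ are compact subsets of $\DD$. Maxwell, ModMax, BI and Born's model are all complete.

The duality group $SL(2,\mathbb R)$ \cite{GZ} acts on the fields, with $\tau=\mu+i\lambda$, by
\be
({\bf D},{\bf B})\to(a{\bf D}+b{\bf B},\,c{\bf D}+d{\bf B})\, ,\qquad \tau\to\frac{a\tau+b}{c\tau+d}\, .
\ee
It preserves $g$, the momentum density ${\bf p}={\bf D}\times{\bf B}$, and $Q=|{\bf D}-\tau{\bf B}|^2/2\lambda$. From now on ``frame'' means duality frame, and $W$ is treated as a scalar under a change of frame. As a function of $z$, $Q$ satisfies
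\be\label{Qid}
Q'=-\alpha\, ,\qquad |\nabla Q|^2=Q^2-p^2\, ,\qquad \nabla^2Q=Q\,g\, ,
\ee
where $p=|{\bf p}|$, and $\alpha$ is evaluated for ${\bf E}=({\bf D}-\mu{\bf B})/\lambda$. The first identity is immediate, and the second follows from it at $z=(1,0)$. For the third, each Cartesian component of ${\bf D}-\tau{\bf B}$ contributes a term that is a multiple of $1/\lambda$ in some frame, and $\nabla^2\lambda^{-1}=\lambda^{-1}g$ by \eqref{hess} below. For orthonormal ${\bf D}$ and ${\bf B}$ we have
\be\label{cosh}
Q=\frac{1+\lambda^2+\mu^2}{2\lambda}=\cosh\phi\, ,\qquad\text{so}\qquad \nabla^2\cosh\phi=(\cosh\phi)\,g\, .
\ee

The Christoffel symbols of $g$ are conveniently given by
\be\label{Sigma}
\Gamma^c_{ab}\,\alpha_c=-\frac{\Sigma_{ab}}{\lambda}\, ,\qquad
\Sigma=\begin{pmatrix}S&P\\P&-S\end{pmatrix}=R\left(mm^T-nn^T\right),
\ee
where $m$ and $n$ are orthonormal eigenvectors of $\Sigma$. Hence $h_\pm$ are the eigenvalues of
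\be\label{hess}
{\sf h}=g^{-1}\nabla^2W=\lambda^2W''+\lambda\Sigma\, .
\ee

We shall need to know how convexity depends on the frame. For any smooth curve $(z,\alpha)$ in the cotangent bundle of $\Hy$, the quantity
\be
\dot z\cdot\dot\alpha+\lambda^{-1}\dot z\cdot\Sigma\dot z
\ee
is frame independent, being the contraction of $\dot z$ with the covariant derivative of $\alpha$. The second term is at most $R|\dot z|^2/\lambda=w\,g(\dot z,\dot z)$, which is also frame independent. Moreover,
\be
\dot z\cdot\Sigma\dot z={\rm Re}\left[(S-iP)(\dot\lambda+i\dot\mu)^2\right].
\ee
A rotation of the frame about the point $z$ multiplies both $S+iP$ and $\dot\lambda+i\dot\mu$ by the same arbitrary phase, so the bound is attained in some frame. Therefore
\be\label{minframe}
\min_{\rm frames}\ \dot z\cdot\dot\alpha
=\dot z\cdot\dot\alpha+\frac{\dot z\cdot\Sigma\dot z}{\lambda}-w\,g(\dot z,\dot z)
=\dot z\cdot\dot\alpha-\frac{2R}{\lambda}(n\cdot\dot z)^2\, ,
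\ee
where the last two expressions may be evaluated in any one frame. Taking $\alpha=W'(z)$ we learn that {\sl \eqref{main} holds at a point iff $W''>0$ there in every frame}.

\section{Causality from the potential}\label{sec:caus}

Whether or not $z$ is dynamical, the gauge field obeys $\partial_\mu(\lambda F^{\mu\nu}+\mu\tilde F^{\mu\nu})=0$. Consider a plane-wave perturbation $\delta F_{\mu\nu}=k_\mu a_\nu-k_\nu a_\mu$ of a constant background, and set
\be
q=k^\mu k_\mu=|{\bf k}|^2-\omega^2\, ,\qquad x^\nu=k_\mu F^{\mu\nu}\, ,\qquad y^\nu=k_\mu\tilde F^{\mu\nu}\, .
\ee
The linearised equation, and the variations of the invariants, are
\be\label{lin}
\lambda\left[q\,a^\nu-(k\cdot a)k^\nu\right]+\delta\lambda\,x^\nu+\delta\mu\,y^\nu=0\, ,\qquad
\delta\alpha=-(x\cdot a,\ y\cdot a)\, .
\ee
For $q\ne0$ this determines $a$ from $\delta z$, up to a gauge transformation. The standard identities for products of $F$ and $\tilde F$ give
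\be
x^2=\Theta-qS\, ,\qquad y^2=\Theta+qS\, ,\qquad x\cdot y=-qP\, ,
\ee
where $\Theta$ is the Maxwell stress tensor contracted twice with $k$. For a static background, $\Theta=R(2k_\perp^2-q)$. Contraction of \eqref{lin} with $x$ and $y$ yields $\lambda q\,\delta\alpha=(\Theta-q\Sigma)\delta z$, or
\be\label{response}
q\left[\lambda^2\delta\alpha+(\lambda\Sigma+w)\,\delta z\right]=2wk_\perp^2\,\delta z\, ,\qquad \lambda\Sigma+w=2w\,mm^T .
\ee
The matrix $\Sigma$ produced here by Maxwell's equations is the one that gives the connection on $\Hy$ in \eqref{Sigma}. Setting $\delta\alpha=W''\delta z$ and using \eqref{hess}, we find
\be
q\,({\sf h}+w)\,\delta z=2wk_\perp^2\,\delta z\, .
\ee
Since \eqref{disp} states that $q=(1-A_\pm)k_\perp^2$, this proves \eqref{magic}. As $w>0$, we have $0\le A_\pm\le1$ iff $h_\pm\ge w$, and $0<A_\pm<1$ iff $h_\pm>w$.

To include singular Legendre transforms we use $\delta z=\LL''\delta\alpha$ instead. Then \eqref{response} becomes
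\be
q\,(1+mm^TC)\,\delta\alpha=k_\perp^2\,C\,\delta\alpha\, ,\qquad C:=\frac{2R}{\lambda}\LL''\, .
\ee
Write $C_{mm}=m\cdot Cm$, etc. If $C_{mm}=-1$ then one of $A_\pm$ is infinite. Otherwise $1-A_\pm$ are the eigenvalues of the symmetric matrix
\be
Z=C-\frac{Cmm^TC}{1+C_{mm}}\, ,
\ee
a zero eigenvalue corresponding to a mode with $q=0$. Direct calculation gives
\be
(1-Z)_{mm}=\frac1{1+C_{mm}}\, ,\quad \det(1-Z)=\frac{1-C_{nn}}{1+C_{mm}}\, ,\quad \det Z=\frac{\det C}{1+C_{mm}}\, .
\ee
Thus $Z\le1$ iff $C_{mm}>-1$ and $C_{nn}\le1$. Given this, $Z\ge0$ implies $C\ge0$, and the converse follows from the Cauchy-Schwarz inequality. Causality is therefore equivalent to
\be\label{SPL}
\LL''\ge0\, ,\qquad 2R\;n\cdot\LL''n\le\LL_S\, ,
\ee
and strict causality to the strict inequalities. These are the weak-field and strong-field conditions of \cite{SPL}, except that we admit the limiting case $A_\pm=0$. In particular, strict causality makes the Legendre transform non-singular, which completes the proof of I.

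For a curve with $z=\LL'(\alpha)$, the right-hand side of \eqref{minframe} is a positive multiple of $\dot\alpha\cdot C\dot\alpha-(n\cdot C\dot\alpha)^2$. This is non-negative for all $\dot\alpha$ iff $C\ge0$ and $C_{nn}\le1$. Hence
\be\label{monotone}
\text{causality}\quad\Leftrightarrow\quad \dot z\cdot\dot\alpha\ge0\ \text{ in every frame, for every such curve.}
\ee
In the original frame, $\dot z\cdot\dot\alpha\ge0$ is the weak-field condition. The strong-field condition is what one gains by imposing it in all other frames too.

\section{Generality and uniqueness}\label{sec:gen}

We now pass from local to global statements. Convex functions are extended to the whole plane by $+\infty$, with boundary values fixed by lower semicontinuity. For such a function $f$, with conjugate $f^*$ and subdifferential $\partial f$, we use the following standard facts \cite[\S\S23--27]{Rock}.
\begin{itemize}
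\item[(a)] The statements $z\in\partial f(\alpha)$, $\alpha\in\partial f^*(z)$ and $f(\alpha)+f^*(z)=z\cdot\alpha$ are equivalent.
\item[(b)] In the interior of the domain, $\partial f(\alpha)$ is the convex hull of the limits of $f'$ at $\alpha$. It is upper semicontinuous there, and maps compact sets to compact sets. It is empty at a boundary point where $|f'|\to\infty$.
\item[(c)] If $f$ is strictly convex on the set where $\partial f\ne\emptyset$, then the corresponding set for $f^*$ is open and convex, and $f^*$ is $C^1$ on it.
\item[(d)] If the minima of $f$ form a non-empty bounded set, then $f^*$ is finite near $0$.
\end{itemize}

Let $\LL$ be complete and causal. By \eqref{SPL} it is convex on segments that avoid $0$, and hence on $\DD$ by continuity. Completeness implies $\LL_S\to\infty$ at each boundary point of $\DD$. By (b), $\partial\LL$ is empty outside $\DD$, it takes values in $\Hy$, and $K=\partial\LL(0)$ is compact. By (a), the conjugate $W=\LL^*$ is non-negative with zero set $K$, and \eqref{Lag} holds. For $\alpha\neq0$, its only stationary point is the maximum at $z=\LL'(\alpha)$.

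No other convex lower semicontinuous function on $\Hy$ gives the same $\LL$. Indeed, its conjugate would be a convex extension of $\LL$, and the divergence of $\LL_S$ prevents any extension to a larger open set. It remains to characterise the potentials that arise.

\subsection{Regular potentials}

We call $W$ a {\sl regular} solution of \eqref{main} if it is a $C^1$ function on a connected open set $\Omega\subset\Hy$ such that
\begin{itemize}
\item $W$ attains a minimum, equal to zero;
\item the sets $\{|\nabla W|\le c\}$ are compact;
\item wherever $\nabla W\ne0$, $W$ is smooth and satisfies \eqref{main}.
\end{itemize}
This definition does not refer to a frame, and it assumes nothing about the shape of $\Omega$.

If $\LL$ is complete and strictly causal then it is strictly convex. By (c), $W=\LL^*$ is $C^1$ on the open convex set $\Omega=\partial\LL(\DD)$. Away from $K$, the map $W'$ is the inverse of the local diffeomorphism $\LL'$, so $W$ is smooth and satisfies \eqref{main} by I. The set $\{|\nabla W|\le c\}$ is the image under $\partial\LL$ of $\{w\le c\}$, and so is compact. Thus $W$ is regular.

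For the converse we first show that {\sl a regular $W$, and its domain $\Omega$, are convex in every frame}. Fix a frame, and let $f(\sigma)$ be the restriction of $W$ to a straight segment in $\Omega$. By section \ref{sec:prelim}, $f''>0$ wherever $f'\neq0$. Suppose that $f'(\sigma_1)>f'(\sigma_2)$ for some $\sigma_1<\sigma_2$, and choose $c\neq0$ strictly between these values. At the last point of $[\sigma_1,\sigma_2]$ where $f'=c$ we would have $f''\le0$, a contradiction. So $W$ is convex on every segment in $\Omega$.

To see that $\Omega$ is convex we use Minty's variables $\Phi=z+W'$ and $\Psi=z-W'$. For two points in a small disc, convexity gives $\Delta z\cdot\Delta W'\ge0$, and hence
\be\label{minty}
|\Delta\Phi|^2\ \ge\ |\Delta z|^2+|\Delta W'|^2\ \ge\ |\Delta\Psi|^2\, .
\ee
The continuous map $\Phi:\Omega\to\mathbb R^2$ is locally injective, so it is a local homeomorphism. Along any partial lift by $\Phi$ of a straight segment, both $z$ and $W'$ are Lipschitz, by \eqref{minty}. Then $|\nabla W|=\lambda|W'|$ is bounded, so the lift converges within a compact subset of $\Omega$ and can be continued. A local homeomorphism from a connected open set to $\mathbb R^2$ that lifts all segments is a homeomorphism onto $\mathbb R^2$ \cite{Plastock}. The map $\Psi\circ\Phi^{-1}$ is now locally 1-Lipschitz on the whole plane, and hence globally so. This means that $\Delta z\cdot\Delta W'\ge0$ for {\sl all} pairs of points in $\Omega$. A monotone map $W'$ for which $z+W'$ is onto is maximal monotone, and the interior of the domain of a maximal monotone map is convex \cite[Theorems 12.12 and 12.41]{RockWets}. This proves the claim.

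Given a regular $W$ we may therefore define $\LL=W^*$. Since $|W'|\to\infty$ at each boundary point of $\Omega$, the set on which $\partial\LL\ne\emptyset$ is $\DD=W'(\Omega)$. This contains a neighbourhood of $0$, by (d), and of each of its other points, because $W''>0$ there. So $\DD$ is the interior of the domain of $\LL$, and is convex. For $\alpha\neq0$ the solutions of $W'(z)=\alpha$ form a set that is both convex and discrete, i.e.\ a single point. Hence $\LL$ is smooth there, with $\LL_S=\lambda>0$, and $\LL'$ approaches the compact set $\{W=0\}$ as $\alpha\to0$. The set $\{w\le c\}$ is the image under $W'$ of a compact set, so $\LL$ is complete. It is strictly causal by I. The two constructions are inverse to each other because conjugation is an involution.

\subsection{The degenerate cases}

Now let $\LL$ be complete and causal, but not necessarily strictly causal. We approximate it by strictly causal theories. The function
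\be
W_0=\frac1{2-\cosh\phi}-1\qquad(\cosh\phi<2)
\ee
is an increasing convex function of $\cosh\phi$. It is regular, by \eqref{cosh} and $\cosh\phi>\sinh\phi$. Its domain $\Omega_0$ is bounded, so its conjugate $\LL_0$ is a strictly causal NLED defined for all $\alpha$.

The conditions \eqref{SPL} are linear in $\LL$, as observed in \cite{GFV}. Therefore $\LL+\eta\LL_0$ is complete and strictly causal on $\DD$ for any $\eta>0$, and its potential $W_\eta$ is convex in every frame. The conjugate of this sum is \cite[Theorem 16.4]{Rock}
\be
W_\eta(z)=\inf_{y\in\Omega_0}\left\{W(z-\eta y)+\eta W_0(y)\right\}.
\ee
With $y_0=(1,0)$, it follows that
\be
W_\eta(z+\eta y_0)\le W(z)\, ,\qquad \liminf_{\eta\to0}W_\eta(z_\eta)\ge W(z)\quad\text{if } z_\eta\to z\, .
\ee
The second inequality uses $W_0\ge0$, the boundedness of $\Omega_0$ and the lower semicontinuity of $W$. Now choose any frame and any $z_1,z_2\in\Hy$. Let $z$ be their convex combination in that frame, with weights $(\sigma,1-\sigma)$, and let $z_\eta$ be the same combination of the points $z_1+\eta y_0$ and $z_2+\eta y_0$. Then $z_\eta\to z$, and so
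\be
W(z)\le\liminf_{\eta\to0}W_\eta(z_\eta)\le\sigma W(z_1)+(1-\sigma)W(z_2)\, .
\ee
Thus $W$ is convex in every frame.

Conversely, suppose that a NLED has the form \eqref{Lag} with $W$ convex in every frame. For $\alpha\neq0$ the function $W-\lambda S-\mu P$ has a minimum at $z=\LL'(\alpha)$. In any other frame $\lambda S+\mu P$ is still smooth and $W$ is still convex, so the covector $\alpha$ is a subgradient of $W$ at $z$ in that frame too. Subgradients are monotone, so $\dot z\cdot\dot\alpha\ge0$ in every frame. The theory is causal by \eqref{monotone}.

\subsection{The Hamiltonian}

Convexity in every frame implies convexity along geodesics. To see this, take a geodesic segment of length $d$, with end values $W_1$ and $W_2$. It is a line of constant $\mu$ in some frame, with $\ln\lambda$ as arc length. Convexity in $\lambda$ bounds the value at its midpoint by $(1-\sigma)W_1+\sigma W_2$, where $\sigma=1/(1+e^{d/2})$. In a frame that reverses the geodesic we get the same bound with $W_1$ and $W_2$ exchanged. The average of the two bounds gives midpoint convexity, which suffices for a lower semicontinuous function.

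Since $W$ is geodesically convex with a compact zero set, it grows at least linearly with distance. So $Q+W$ has a minimum at some $z_*\in\Hy$. Unless ${\bf D}={\bf B}=0$, the function $Q$ is strictly geodesically convex by \eqref{Qid}, and then $z_*$ is the only stationary point. For every ${\bf E}$ we have
\be
{\bf E}\cdot{\bf D}-\LL\ \le\ {\bf E}\cdot{\bf D}-\lambda_*S-\mu_*P+W(z_*)\ \le\ (Q+W)(z_*)\, .
\ee
The second inequality is saturated by ${\bf E}=({\bf D}-\mu_*{\bf B})/\lambda_*$. For this field, $\alpha=-Q'(z_*)$ belongs to $\partial W(z_*)$. By (a), $\alpha$ lies in $\DD$ and the first inequality is also saturated. This proves that \eqref{Ham} is the Legendre transform of $\LL$ with respect to ${\bf E}$, and it completes the proof of II.

\section{Duality symmetries and analyticity}\label{sec:dual}

The class of potentials used in the last subsection (convex in every frame, with a non-empty compact zero set) is $SL(2,\mathbb R)$ invariant. Within it, $\HH$ determines $W$ through two Legendre transforms. It follows from \eqref{Ham} that {\sl the duality group of a complete causal NLED is the subgroup of $SL(2,\mathbb R)$ that preserves $W$}.

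In particular, the theory is self-dual iff $W$ depends only on the distance $\phi$ from $z=(1,0)$. A circle of constant $\phi$ is a Euclidean circle with centre $(\cosh\phi,0)$ and radius $\sinh\phi$, and maximising \eqref{Lag} over it gives \eqref{RTL}. The radial and angular eigenvalues of $\nabla^2W$ are $W_{\phi\phi}$ and $W_\phi\coth\phi$, so \eqref{magic} reduces to
\be
A_+=\frac{W_{\phi\phi}-W_\phi}{W_{\phi\phi}+W_\phi}\, ,\qquad A_-=e^{-2\phi}\, ,
\ee
in agreement with \cite{RT}. Even for self-dual theories we gain two things.
\begin{itemize}
\item The form linear in $(S,P)$ does not require an even potential. Here $\phi$ is a distance, so it has no sign ambiguity. A ModMax weak-field limit means that $W$ vanishes on the disc $\phi\le\phi_0$.
\item Conformal theories are included. If $\LL$ is homogeneous of degree one then $W$ is zero on $K$ and infinite elsewhere, and the theory is causal iff $K$ is convex in every frame. For Maxwell $K$ is a point, and for ModMax it is a disc.
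\end{itemize}

The analyticity criterion of \cite{RT} also extends. By the analytic inverse function theorem, $\LL$ is analytic at $\alpha=0$ with $\LL''(0)>0$ iff $W$ is analytic at a non-degenerate minimum. A rotationally invariant function is analytic at the centre iff it is an even analytic function of $\phi$.

\subsection{Theories with discrete duality}

Sums of solutions of \eqref{main} are solutions, by the triangle inequality, so explicit potentials are easy to find. Let $\phi_j$ be the distances from finitely many points $z_j\in\Hy$, and let $f_j$ be smooth functions on $[1,\infty)$ with $f_j'>0$ and $f_j''\ge0$. Then
\be\label{family}
W=\sum_jf_j(\cosh\phi_j)-{\rm const.}
\ee
is smooth on $\Hy$ and satisfies
\be
\nabla^2W\ \ge\ \sum_jf_j'\cosh\phi_j\ g\ >\ \sum_jf_j'\sinh\phi_j\ g\ \ge\ |\nabla W|\,g\, .
\ee
It grows at least exponentially with distance, so $|\nabla W|\to\infty$ by geodesic convexity. Every potential \eqref{family}, normalised to have minimum zero, thus defines a complete strictly causal theory.

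For example, put the $z_j$ at the vertices of a regular $\ell$-gon centred on $(1,0)$, with $\ell\ge2$, and take $f_j(x)=Tx^\ell$. In geodesic polar coordinates $(\phi,\theta)$, the hyperbolic law of cosines shows that $W$ is a function of $\phi$ plus a non-zero multiple of $\sinh^\ell\!\phi\,\cos\ell\theta$. Any symmetry must fix the unique minimum at $\phi=0$. We obtain an analytic causal NLED whose duality group is exactly $Z_{2\ell}$.

\section{Causality as stability}\label{sec:stab}

To prove III we allow any number of scalars $\varphi^I$, with a positive metric $G$:
\be\label{many}
\LL_\ep=\lambda(\varphi)S+\mu(\varphi)P-\mathcal V(\varphi)-\tfrac12\ep^2G_{IJ}(\varphi)\,\partial\varphi^I\cdot\partial\varphi^J\, .
\ee
For a static solution, let $M$ be the Hessian of $\mathcal V-\lambda S-\mu P$ with respect to $\varphi$, and let $\Pi=\lambda^{-1}\partial z/\partial\varphi$. The linearised scalar equation is
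\be\label{scalarlin}
(M+\ep^2qG)\,\delta\varphi=\lambda\Pi^T\delta\alpha\, .
\ee
We take ${\bf k}$ real and allow $\omega$ to be complex. Modes with $q=0$ have real frequency. For $q\neq0$ we eliminate $\delta\alpha$ by means of \eqref{response}, and find
\be\label{pencil}
\left[M_0+\ep^2qG+2w\left(1-\frac{k_\perp^2}{q}\right)\Pi^T\Pi\right]\delta\varphi=0\, ,\qquad
M_0:=M-2w\,\Pi^Tnn^T\Pi\, .
\ee
Each non-zero solution gives a mode, by \eqref{lin}. Contract \eqref{pencil} with $\delta\varphi^\dagger$. The imaginary part of the result is ${\rm Im}\,q$ times a positive number, so $q$ is real. There is then a growing mode iff \eqref{pencil} has a solution with $q>|{\bf k}|^2$. There are two cases.
\begin{itemize}
\item If $M_0\ge0$, the matrix in \eqref{pencil} is positive definite for $q>k_\perp^2$. There is no growing mode.
\item If $M_0$ has a negative eigenvalue, take $k_\parallel=0$ and a small $k_\perp\neq0$. The matrix has a negative eigenvalue at $q=k_\perp^2$ and is positive definite for large $q$. It is singular in between, so there is a growing mode.
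\end{itemize}
Stability is therefore equivalent to $M_0\ge0$, independently of $\ep$ and $G$.

If $M$ is invertible we can eliminate $\varphi$ at $\ep=0$, and \eqref{scalarlin} shows that the resulting NLED has $C=2w\,\Pi M^{-1}\Pi^T$. With $\nu=\sqrt{2w}\,\Pi^Tn$, stability reads $M\ge\nu\nu^T$. This implies $M>0$, so $C\ge0$, and it also implies $C_{nn}=\nu^TM^{-1}\nu\le1$. Hence {\sl a stable background of any theory \eqref{many} yields a causal background of the NLED}.

For \eqref{Leps} we have $M=W''$ and $\Pi=\lambda^{-1}$, so that $\lambda^2M_0={\sf h}-w$ by \eqref{hess}. Stability is then equivalent to $h_\pm\ge w$, which is causality. This proves III.

In this two-scalar case \eqref{pencil} gives the dispersion relations
\be
\ep^2q^2+(h_\pm+w)\,q=2wk_\perp^2\, .
\ee
A violation of weak-field causality ($A_\pm>1$) means $h_\pm<-w$, and there is then a tachyon at ${\bf k}=0$. A violation of strong-field causality ($A_\pm<0$) means $|h_\pm|<w$, and transverse waves then grow in the band $0<\ep^2k_\perp^2<w-h_\pm$. An instability of the second kind was found by Ooguri and Oshikawa for an axion in a strong electric field \cite{OO}.

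\section{The heavy-field limit}\label{sec:limit}

We now prove IV. Write $u=({\bf D},{\bf B})$, $X=(u,z)$ and $\EE(X)=Q+W$, so that $\EE_u=({\bf E},{\bf H})$. The field equations of \eqref{Leps} are
\be\label{eom}
\partial_tu=J\,\bn\times\EE_u\, ,\qquad \bn\cdot u=0\, ,\qquad \ep^2\mathcal N(z)+\EE_z=0\, ,
\ee
where $J({\bf E},{\bf H})=({\bf H},-{\bf E})$ and
\be
\mathcal N(z)=\lambda^{-2}(\partial_t^2-\bn^2)z+(\text{terms quadratic in }\partial z)\, .
\ee
Here $\partial$ stands for any spacetime derivative. The given solution $\bar X$ satisfies \eqref{eom} with $\ep=0$. We seek a solution $X=\bar X+Y$, with $Y=({\bf d},{\bf b},\zeta)$. Below, $\|\cdot\|$ is the spatial $L^2$ norm, and $\lesssim$ denotes inequality up to a constant that does not depend on $\ep$ or on $t\le t_*$.

There are two difficulties. The energy density need not be convex for strong fields, and the scalar equation is singular as $\ep\to0$. For the first we combine energy with momentum, an idea due to Brenier and Serre \cite{Brenier,Serre}. For the second we estimate time derivatives together with space derivatives, as in the bounded-derivative method of Browning and Kreiss \cite{BK}.

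\subsection{A positive quadratic form}

The range of $\bar z$ is compact. By \eqref{main} there is a constant $c>0$ for which the smooth function $h_0=\sqrt{w^2+c^2}$ satisfies $\nabla^2W\ge h_0g$ on this range. Define, from $\bar X$, the smooth velocity field
\be
{\bf v}=\frac{{\bf p}}{Q+h_0}\, .
\ee
Since $p\le Q$, we have $v=|{\bf v}|<1$. We claim that
\be\label{form}
\mathcal F(Y)=Y\cdot\EE''(\bar X)\,Y-2{\bf v}\cdot({\bf d}\times{\bf b})
\ee
is positive definite.

Because $\EE_z=0$ at $\bar X$, the form $\mathcal F$ is covariant under a change of frame, and its $zz$ block is $\nabla^2(Q+W)$. We may thus assume that $\bar z=(1,0)$ at the point considered. Set $\psi=\bar{\bf D}+i\bar{\bf B}$ and $\chi={\bf d}+i{\bf b}$, and regard $\zeta$ as the complex number $\delta\lambda+i\delta\mu$. At this point $S+iP=\frac12\psi\cdot\psi$, so \eqref{Qid} gives
\be
\mathcal F\ \ge\ |\chi|^2-2{\bf v}\cdot({\bf d}\times{\bf b})-2\,{\rm Re}\left(\zeta^*\,\psi\cdot\chi\right)+(Q+h_0)|\zeta|^2\, .
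\ee
Choose the 3-axis orthogonal to $\bar{\bf D}$ and $\bar{\bf B}$, and along ${\bf p}$ if $p\ne0$. In terms of the circular components $\chi_\pm=(\chi_1\mp i\chi_2)/\sqrt2$, and similarly for $\psi$,
\be
\begin{gathered}
|\chi|^2-2{\bf v}\cdot({\bf d}\times{\bf b})=(1-v)|\chi_+|^2+(1+v)|\chi_-|^2+|\chi_3|^2\, ,\\
\psi\cdot\chi=\psi_+\chi_-+\psi_-\chi_+\, ,\qquad |\psi_\pm|^2=Q\pm p\, .
\end{gathered}
\ee
After completing the squares in $\chi_\pm$, the remaining coefficient of $|\zeta|^2$ is
\be
Q+h_0-\frac{Q+p}{1+v}-\frac{Q-p}{1-v}=\frac{h_0^2-(Q^2-p^2)}{(1-v^2)(Q+h_0)}\, .
\ee
As $Q^2-p^2=|\nabla Q|^2=w^2$, the numerator equals $c^2$. This proves the claim, null fields included. By compactness, $\mathcal F$ stays uniformly positive when $\EE''(\bar X)$ is replaced by $\EE''(X)$, provided that $|Y|$ is small.

\subsection{The energy estimate}

For a spacetime multi-index $\beta$, write $Y_\beta=\partial^\beta Y$, and define
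\be
N(t)^2=\sum_{|\beta|\le s}\left(\|Y_\beta\|^2+\ep^2\|\partial\zeta_\beta\|^2\right).
\ee
Let $\ep\le1$, and consider a smooth solution on a time interval on which $N\le\delta$, for a small fixed $\delta$. Since $s\ge3$, the Sobolev inequality gives $|Y|+|\partial Y|\lesssim\delta$. So $\EE''\equiv\EE''(X)$ and $\lambda^{\pm1}$ are bounded, together with their first derivatives, and $\mathcal F$ is uniformly positive. We shall show that
\be\label{apriori}
N(t)\lesssim N(0)+\ep^2\, .
\ee

Define remainders $\rho_\beta$ and $\tilde\rho_\beta$ by
\be
\begin{aligned}
\partial^\beta\left[\EE'(X)-\EE'(\bar X)\right]&=\EE''Y_\beta+\rho_\beta\, ,\\
\partial^\beta\left[\mathcal N(z)-\mathcal N(\bar z)\right]&=\lambda^{-2}(\partial_t^2-\bn^2)\zeta_\beta+\tilde\rho_\beta\, .
\end{aligned}
\ee
They satisfy
\be\label{rem}
\|\rho_\beta\|+\|\partial\rho_\beta\|+\ep\|\tilde\rho_\beta\|\lesssim N\, .
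\ee
Indeed, each term of $\rho_\beta$ or $\partial\rho_\beta$ is a bounded function times a non-empty product of factors $Y_\gamma$, each of order $|\gamma|\le s$, with total order at most $s+1$. Factors of order at most $s-2$ are controlled by $N$ in $L^\infty$. Apart from these, a product contains either one factor of order $s$, controlled in $L^2$, or at most two of order $s-1$, controlled in $L^2\cap L^4$. In $\tilde\rho_\beta$ the factors are derivatives of $\zeta$ of order at most $s+1$, with total order at most $s+2$. We attach $\ep$ to a factor of highest order. Since $N$ controls $\ep\partial\zeta$ in the same way as $Y$, the previous counting applies again.

Now subtract the equations for $\bar X$ from \eqref{eom} and apply $\partial^\beta$. Suppressing the label $\beta$ on $Y$ and on the sources, we get
\be\label{linsys}
\partial_t({\bf d},{\bf b})=J\,\bn\times(\EE''Y)_u+f\, ,\qquad
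\frac{\ep^2}{\lambda^2}(\partial_t^2-\bn^2)\zeta+(\EE''Y)_z=r+\ep\tilde r\, ,
\ee
with ${\bf d}$ and ${\bf b}$ divergence-free, and
\be
f=J\,\bn\times(\rho_\beta)_u\, ,\qquad r=-(\rho_\beta)_z-\ep^2\partial^\beta\mathcal N(\bar z)\, ,\qquad \tilde r=-\ep\tilde\rho_\beta\, .
\ee
By \eqref{rem},
\be\label{sources}
\|f\|+\|r\|+\|\partial r\|+\|\tilde r\|\lesssim N+\ep^2\, .
\ee

The energy and momentum densities of the system \eqref{linsys} are
\be
\varrho=\tfrac12Y\cdot\EE''Y+\frac{\ep^2}{2\lambda^2}\left(|\partial_t\zeta|^2+|\bn\zeta|^2\right),\qquad
\pi_i=({\bf d}\times{\bf b})_i-\frac{\ep^2}{\lambda^2}\,\partial_t\zeta\cdot\partial_i\zeta\, .
\ee
Let $\simeq$ denote equality up to three kinds of term, all with bounded coefficients: quadratic forms in $(Y,\ep\partial\zeta)$, spatial divergences of such forms, and products of $Y$ with $f$. Write $(\EE''Y)_u=({\bf e},{\bf h})$. Since ${\bf e}\cdot\bn\times{\bf h}-{\bf h}\cdot\bn\times{\bf e}$ is a divergence, \eqref{linsys} gives
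\be
\partial_t\varrho\simeq(r+\ep\tilde r)\cdot\partial_t\zeta\, .
\ee
For the momentum we use the identity
\be
[(\bn\times{\bf e})\times{\bf d}]_i=\partial_j(d_je_i)-\partial_i({\bf d}\cdot{\bf e})+{\bf e}\cdot\partial_i{\bf d}\, ,
\ee
which holds because $\bn\cdot{\bf d}=0$, and its analogue for $({\bf h},{\bf b})$. These give $\partial_t({\bf d}\times{\bf b})_i\simeq{\bf e}\cdot\partial_i{\bf d}+{\bf h}\cdot\partial_i{\bf b}$. For the scalar part,
\be
-\partial_t\left(\frac{\ep^2}{\lambda^2}\partial_t\zeta\cdot\partial_i\zeta\right)\simeq-\frac{\ep^2}{\lambda^2}(\partial_t^2-\bn^2)\zeta\cdot\partial_i\zeta=\left[(\EE''Y)_z-r-\ep\tilde r\right]\cdot\partial_i\zeta\, .
\ee
Adding the two parts, and using $(\EE''Y)\cdot\partial_iY\simeq0$, we find $\partial_t\pi_i\simeq-(r+\ep\tilde r)\cdot\partial_i\zeta$.

The field ${\bf v}$ is smooth and independent of $\ep$. The functional
\be
\mathcal I=\sum_{|\beta|\le s}\int\left(\varrho-v^i\pi_i\right)d^3x
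\ee
therefore obeys
\be
\frac{d\mathcal I}{dt}=\sum_{|\beta|\le s}\int(r+\ep\tilde r)\cdot(\partial_t+{\bf v}\cdot\bn)\zeta\ d^3x+O\!\left((N+\ep^2)^2\right).
\ee
Moreover $N^2\lesssim\mathcal I\lesssim N^2$, because $\mathcal F$ is uniformly positive and $\sup v<1$.

The term containing $\tilde r$ is $O((N+\ep^2)^2)$, since $N$ controls $\ep\partial\zeta$. The term containing $r$ lacks this factor of $\ep$, so we move the derivatives onto $r$ and use \eqref{sources}. The result is
\be
\frac{d}{dt}\Big[\mathcal I-\sum_\beta\int r\cdot\zeta\ d^3x\Big]\lesssim(N+\ep^2)^2\, .
\ee
The subtracted term is at most $N\sum_\beta\|r\|$ in magnitude. The bound on $\partial_tr$ in \eqref{sources} gives
\be
\|r(t)\|\lesssim N(0)+\ep^2+\int_0^tN\,dt'\, .
\ee
After integration in time, the Young and Cauchy-Schwarz inequalities yield
\be
N(t)^2\lesssim\left(N(0)+\ep^2\right)^2+\int_0^tN^2\,dt'\, ,
\ee
and \eqref{apriori} follows from Gronwall's lemma.

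\subsection{Initial data}

It remains to choose $z$ and $\partial_tz$ at $t=0$ so that $N(0)=O(\ep^2)$. Physically, the heavy fields must start with very little free oscillation.

Substitute the formal series $X=\bar X+\sum_{j\ge1}\ep^{2j}X_j$ in \eqref{eom}. At order $\ep^{2j}$,
\be
\partial_tu_j=J\,\bn\times\left[(\EE''(\bar X)X_j)_u+\dots\right],\qquad (\EE''(\bar X)X_j)_z=\dots\, ,
\ee
where the dots involve only lower orders. The $zz$ block of $\EE''(\bar X)$ is $Qg+\nabla^2W$, which is invertible. We set $u_j=0$ at $t=0$. The second equation then gives $z_j$ at $t=0$, the first gives $\partial_tu_j$, the time derivative of the second gives $\partial_tz_j$, and so on. All Taylor coefficients in $t$ of all the $X_j$ are determined in this way as smooth functions of position.

Let $X_{\rm app}$ be the sum of the series up to $j=s+1$, with each $X_j$ replaced by its Taylor polynomial of degree $s+2$. At $t=0$, it satisfies \eqref{eom} and the first $s$ time derivatives of \eqref{eom}, with errors that are $O(\ep^{2s+4})$ in every spatial Sobolev norm.

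Let $X_\ep$ be the exact solution with the same initial $(u,z,\partial_tz)$ as $X_{\rm app}$. Its initial ${\bf D}$ and ${\bf B}$ are those of $\bar X$. Its higher time derivatives at $t=0$ are computed recursively from \eqref{eom}, and each step costs at most a factor $\ep^{-2}$. By induction on $k$,
\be
\partial_t^k(X_\ep-X_{\rm app})\big|_{t=0}=O(\ep^{2s+4-2k})\qquad(k\le s+1)\, ,
\ee
again in every Sobolev norm. Since $X_{\rm app}-\bar X$ and its derivatives are $O(\ep^2)$, we have $N(0)=O(\ep^2)$.

For fixed $\ep>0$, the equations \eqref{eom} form a semilinear symmetric hyperbolic system for $({\bf E},{\bf B},z,\partial z)$, whose principal parts are the free Maxwell and wave operators. A smooth solution of such a system exists locally. It continues for as long as these variables stay in a compact subset of their domain, with bounded first derivatives \cite{Majda}, and this is guaranteed by $N\le\delta$. But while $N\le\delta$, the estimate \eqref{apriori} gives $N=O(\ep^2)$, which is less than $\delta/2$ for small $\ep$. By continuity $N$ never reaches $\delta$. The solution therefore exists up to $t_*$ and satisfies \eqref{conv}. This proves IV.

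\section{Summary and Discussion}

The potential of Russo and Townsend is the radial profile of a function on the hyperbolic plane, and such a function exists for every complete causal NLED. Its isometries are the duality symmetries, and its covariant Hessian gives both dispersion relations. The condition $W_{\phi\phi}>W_\phi$ is the radial component of \eqref{main}. Uniqueness of the auxiliary fields, and the fact that one potential serves for both the Lagrangian and the Hamiltonian, do not depend on self-duality.

We have obtained two interpretations of the strong-field causality condition. It extends the weak-field condition to all duality frames, and it is the absence of a finite-wavelength instability when the auxiliary fields propagate. The inequality \eqref{main} also supplies the positive quadratic form that controls the full nonlinear limit. For this reason BI, and all the theories \eqref{family}, are limits of two-derivative theories with the same Lorentz and duality invariances.

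The hypotheses should be kept in mind. Completeness was used only for the global correspondence II; without it a strictly causal theory still has a potential obeying \eqref{main} on the image of $\LL'$. The convergence result is classical, and it uses prepared initial data for the scalars. It also needs \eqref{main} and the smoothness of $W$ along the solution, so for a theory with a ModMax weak-field limit it applies only to solutions that avoid $S=P=0$.

Two questions seem worth pursuing. One is whether \eqref{Leps} selects a continuation of NLED solutions past the formation of shocks, where our estimate ends. The other is whether \eqref{Lag} and \eqref{Leps} have supersymmetric extensions with $\tau$ in a chiral multiplet, as the K\"ahler structure of $\Hy$ suggests.

\end{document}
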